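\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf On the description of multiply positive sequences by independent parameters.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish the following result.

{\bf Theorem.} {\it Let $m\geq 2$. The $m$-times positive sequences $\{a_n\}_{n=0}^\infty$ with $a_0=1$ are in one-to-one correspondence with the systems of numbers $\beta_1\geq\dots\geq\beta_{m-1}\geq 0$ and $\alpha_1,\alpha_2,\ldots\geq 0$, $\sum\alpha_n<\infty$.}

The parameters are quotients of Toeplitz minors and limits of such quotients, and a monotone rational iteration recovers the sequence from them. This solves the problem of describing the P\'olya frequency sequences of finite order by independent parameters. As applications, we find the sharp Newton inequalities for $m$-times positive polynomials and describe all limits of these polynomials.
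\end{abstract}

{\it 2020 Mathematics Subject Classification 15B48, 15B05, 30B10, 26C10.}

\section{Introduction and statement of results.}

In the paper \cite{kv} of Katkova and Vishnyakova, positivity of minors is obtained by comparison with an explicitly solvable recurrence. We use a two-dimensional comparison principle to describe all multiply positive sequences.

Let $f(z)=\sum_{n\geq0}a_nz^n$ be a real power series, and put $a_n=0$ for $n<0$. Following Fekete \cite{fek}, the sequence $\{a_n\}$ is called $m$-times positive if the matrix $(a_{j-i})_{i,j\geq0}$ has no negative minor of order at most $m$. It is called totally positive if this holds for every $m$. We then write $f\in PF_m$ and $f\in PF_\infty$, respectively. A factor $Cz^l$ with $C>0$ does not affect these properties, so {\it we assume throughout that $a_0=1$.}

Put $c_p=4\cos^2\frac{\pi}{p+1}$. For sequences, the result of \cite{kv} reads as follows.

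\medskip
{\bf Theorem A.} {\it If $a_n>0$ and $a_n^2\geq c_m a_{n-1}a_{n+1}$ for all $n\geq1$, then $f\in PF_m$.}
\medskip

This condition is far from necessary. A complete description is known at the two ends of the scale. The class $PF_2$ consists of the series for which the quotients $a_{n+1}/a_n$ form an arbitrary nonincreasing sequence of nonnegative numbers. The class $PF_\infty$ was found by Aissen, Edrei, Schoenberg and Whitney \cite{aswe}.

\medskip
{\bf Theorem B.} {\it $f\in PF_\infty$ if and only if
$$f(z)=e^{\gamma z}\prod_{n=1}^\infty\frac{1+\xi_nz}{1-\eta_nz},$$
where $\gamma\geq0$, $\xi_1\geq\xi_2\geq\dots\geq0$, $\eta_1\geq\eta_2\geq\dots\geq0$ and $\sum(\xi_n+\eta_n)<\infty$.}
\medskip

Less is known about the intermediate classes. Schoenberg \cite{sch} determined the zero-free sectors of polynomials in $PF_m$. Ostrovskii and Zheltukhina \cite{oz} parametrized the subclass of $PF_3$ formed by the series all of whose sections belong to $PF_3$. The general problem is {\it to describe $PF_m$, $3\leq m<\infty$, in terms of independent parameters.} It is recorded as unsolved in \cite[Section 1]{kv2}, and we know of no later solution.

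Denote by
$$D(r,n)=\det(a_{n+j-i})_{i,j=1}^r,\qquad D(0,n)=1,$$
the contiguous minors. Fix $m\geq2$ and put $k=m-1$. For $f\in PF_m$ we define
\begin{equation}\label{par}
\alpha_n=\frac{D(k+1,n)\,D(k-1,n-1)}{D(k,n)\,D(k,n-1)},\qquad
\beta_r=\lim_{n\to\infty}\frac{D(r,n)\,D(r-1,n-1)}{D(r-1,n)\,D(r,n-1)},
\end{equation}
where $n\geq1$ and $1\leq r\leq k$. Here and in Theorem 2, a quotient of minors or of coefficients is read as $0$ when its denominator vanishes.

Our main result solves the problem for every $m$.

\medskip
{\bf Theorem 1.} {\it The limits in (\ref{par}) exist, and $f\mapsto(\alpha,\beta)$ is a bijection of $PF_m$ onto the set of all systems satisfying
\begin{equation}\label{set}
\alpha_n\geq0,\qquad \sum_{n=1}^\infty\alpha_n<\infty,\qquad \beta_1\geq\dots\geq\beta_{m-1}\geq0 .
\end{equation}
Moreover, $a_1=\sum\alpha_n+\sum\beta_r$.}
\medskip

To write down the inverse map, put
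\begin{equation}\label{sig}
B_r=\beta_1+\dots+\beta_r,\qquad \sigma_n=B_k+\sum_{j>n}\alpha_j\quad(n\geq0).
\end{equation}
For $\max(u,v)\leq\min(x,y)$ consider the mean
$$M(u,v;x,y)=\frac{xy-uv}{x+y-u-v},\qquad M(u,u;u,u)=u.$$
We define arrays $S_j(r,n)$, $0\leq r\leq k$, $n\geq0$. For every $j$ their boundary values are
\begin{equation}\label{bd}
S_j(0,n)=0,\qquad S_j(r,0)=\sigma_0\quad(r\geq1),\qquad S_j(k,n)=\sigma_n .
\end{equation}
The remaining points, those with $0<r<k$ and $n>0$, will be called {\it inner}. At inner points we put $S_0(r,n)=B_r$ and
\begin{equation}\label{it}
S_{j+1}(r,n)=M\bigl(S_j(r-1,n),S_j(r,n+1);\,S_j(r,n-1),S_j(r+1,n)\bigr).
\end{equation}

{\bf Theorem 2.} {\it \\
(i) For every system (\ref{set}) the arrays $S_j$ increase to a limit $S$. The series in $PF_m$ with these parameters has the coefficients
$$a_n=S(1,0)\,S(1,1)\cdots S(1,n-1).$$
(ii) Let $f,\tilde f\in PF_m$ and $\delta\geq0$. If $\sigma_n\leq\tilde\sigma_n+\delta$ and $B_r\leq\tilde B_r+\delta$ for all $n$ and $r$, then $a_{n+1}/a_n\leq\tilde a_{n+1}/\tilde a_n+\delta$ for all $n$.}
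\medskip

For $m=2$ there are no inner points, and we get the description of $PF_2$ recalled above. For larger $m$ the coefficients are limits of rational functions of the parameters, and we do not claim a closed product formula. For example, if $m=3$ and the only nonzero parameter is $\alpha_3=1$, then $f=1+z+\tau z^2+\tau^3z^3$ with $\tau=(\sqrt5-1)/2$.

The parameters extend those of Theorem B. The number $1/\beta_r$ is the radius of the largest disc centred at $0$ in which $f$ is meromorphic with fewer than $r$ poles. If $f\in PF_\infty$, then $\beta_r=\eta_r$, and $\alpha_n\to\xi_n$ as $m\to\infty$. These facts are proved in the closing Remark, where the same method also gives a short proof of Theorem B.

The next statement is a finite order counterpart of the Laguerre--P\'olya theorem on limits of polynomials with negative zeros.

\medskip
{\bf Theorem 3.} {\it Let $f\in PF_m$. Then\\
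(i) $f$ is a polynomial of degree at most $d$ if and only if $\beta_1=0$ and $\alpha_n=0$ for $n>d$;\\
(ii) $f$ is entire if and only if $\beta_1=0$;\\
(iii) $f$ is a coefficientwise limit of polynomials from $PF_m$ if and only if $\beta_1=\dots=\beta_{m-1}$.}
\medskip

We also obtain the sharp necessary conditions that complement Theorem A.

\medskip
{\bf Theorem 4.} {\it Let $f\in PF_m$ be a polynomial of degree at most $d$, and let $\phi=\pi/(d+m-1)$. Then
$$a_n^2\geq\frac{\sin(n+1)\phi\;\sin(d-n+1)\phi}{\sin n\phi\;\sin(d-n)\phi}\;a_{n-1}a_{n+1},\qquad 1\leq n\leq d-1 .$$
There is a polynomial of degree $d$ in $PF_m$ for which all these inequalities are equalities.}
\medskip

For $d=2$ the constant equals $c_m$, and as $m\to\infty$ we recover Newton's inequalities. Since $\sin(d-n)\phi=\sin(n+m-1)\phi$, letting $d\to\infty$ and using Theorem 3 gives the following.

\medskip
{\bf Corollary of Theorem 4.} {\it Every entire function in $PF_m$ satisfies
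$$a_n^2\geq\frac{(n+1)(n+m-2)}{n(n+m-1)}\,a_{n-1}a_{n+1},\qquad n\geq1,$$
and none of these constants can be increased.}
\medskip

Our last theorem locates the higher classes in the parameter space of $PF_m$. For $m=2$ we have $\sigma_n=a_{n+1}/a_n$, and it reduces to Theorem A.

\medskip
{\bf Theorem 5.} {\it Let $f\in PF_m$ and $p\geq3$. If $\sigma_{n-1}\geq c_p\sigma_n$ for all $n\geq1$, then $f\in PF_{m+p-2}$.}
\medskip

Let us indicate a parallel to our method. In \cite{kv}, nested minors are shown to satisfy a three-term recurrence inequality. They are then compared with the solution of
\begin{equation}\label{F}
F_0=F_1=1,\qquad F_j=F_{j-1}-F_{j-2}/c,
\end{equation}
which gives the minors of a tridiagonal matrix. For $f=1+z+z^2/c$ our array has a single nontrivial column, $S(r,1)=1-F_{r+1}/F_r$. So (\ref{F}) is the one-column case of the fixed point equation for (\ref{it}). Our main observation is that the full equation still admits a comparison principle. This allows us to compare any two series of $PF_m$, and to prescribe the boundary values freely.

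The algebraic identities behind the equation are the rhombus rules of Rutishauser \cite{rut}. The earlier result closest to Theorem 1 is due to Rietsch \cite{r1}, who parametrized the finite unitriangular totally nonnegative Toeplitz matrices by their corner minors. Her second proof \cite{r2} uses critical point equations of the same form as the rhombus rules. In that theorem the matrices are finite and minors of all orders are nonnegative, whereas $PF_m$ leads to an infinite strip with data at infinity. The barrier and level set arguments below are adapted from the classical theory of harmonic functions.

\section{Proof of Theorems 1 and 2.}

For a real array $S(r,n)$, $0\leq r\leq k$, $n\geq0$, we write
$$q(r,n)=S(r,n)-S(r-1,n),\qquad e(r,n)=S(r,n-1)-S(r,n),$$
and, for $r,n\geq1$,
\begin{equation}\label{w}
w(r,n)=q(r,n)+e(r,n)=q(r,n-1)+e(r-1,n).
\end{equation}
The array is {\it monotone} if all $q(r,n)$ and $e(r,n)$ are nonnegative. A monotone array is a {\it solution} if at every inner point
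\begin{equation}\label{R}
q(r,n)\,e(r,n+1)=e(r,n)\,q(r+1,n).
\end{equation}
If $S$ is a solution, then so is $\lambda S+\mu$ for $\lambda>0$ and real $\mu$. A {\it table} is a solution with $S(0,n)=0$ for all $n$ and $S(1,0)=\dots=S(k,0)$.

With a table we associate the numbers
$$\sigma_n=S(k,n),\quad B_r=\lim_{n\to\infty}S(r,n),\quad \alpha_n=e(k,n),\quad \beta_r=B_r-B_{r-1}.$$
They satisfy (\ref{sig}), and we call $(\alpha,\beta)$ the parameters of the table. Since $e(r,n)\to0$ as $n\to\infty$, we have $\beta_r=\lim_n q(r,n)=\lim_n w(r,n)$.

Two points are adjacent if they differ by $1$ in one coordinate and agree in the other. Connectedness refers to this relation.

\medskip
{\bf Lemma 1.} {\it \\
(i) Let $S,\tilde S$ be solutions and $u=S-\tilde S$. Then every finite connected component of the set $\{u>0\}$ contains a point that is not inner.\\
(ii) Let $S,\tilde S$ be tables and $\delta\geq0$. If $\sigma_n\leq\tilde\sigma_n+\delta$ and $B_r\leq\tilde B_r+\delta$ for all $n$ and $r$, then $S\leq\tilde S+\delta$. In particular, a table is determined by its parameters.}
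\medskip

{\it Proof of Lemma 1.} (i) Suppose that a finite component consists of inner points. Let $\mu>0$ be the maximum of $u$ on it. Among the points of the component where $u=\mu$, choose $(r,n)$ with the least value of $r-n$. Then $u<\mu$ at $(r-1,n)$ and $(r,n+1)$, while $u\leq\mu$ at $(r,n-1)$ and $(r+1,n)$. Hence
$$q(r,n)>\tilde q(r,n),\qquad e(r,n+1)>\tilde e(r,n+1),$$
$$e(r,n)\leq\tilde e(r,n),\qquad q(r+1,n)\leq\tilde q(r+1,n).$$
All these numbers are nonnegative, so (\ref{R}) cannot hold for both arrays.

(ii) For $\delta'>\delta$ the set $\{S>\tilde S+\delta'\}$ is finite and contains only inner points. By (i) it is empty. $\Box$

\medskip
{\bf Lemma 2.} {\it Let $S$ be a table.\\
(i) If $(r,n)$ is inner and $w(r+1,n+1)>0$, then all four factors in (\ref{R}) are positive.\\
(ii) If $w(r,n)>0$, then $w(i,j)>0$ for $1\leq i\leq r$, $1\leq j\leq n$.\\
(iii) The parameters of $S$ satisfy (\ref{set}).}
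\medskip

{\it Proof of Lemma 2.} (i) We use induction on $r+n$. By (\ref{w}), at least one of $e(r,n+1)$ and $q(r+1,n)$ is positive.

If $e(r,n+1)>0$, then $w(r,n+1)>0$, and this implies $q(r,n)>0$. Indeed, for $r=1$ we have $w(1,n+1)=q(1,n)$, and for $r>1$ we apply the induction hypothesis at $(r-1,n)$.

If $q(r+1,n)>0$, then $w(r+1,n)>0$, and this implies $e(r,n)>0$. Indeed, for $n=1$ we have $w(r+1,1)=e(r,1)$, and for $n>1$ we apply the induction hypothesis at $(r,n-1)$.

In either case one side of (\ref{R}) is positive, and then so is the other.

(ii) By (i) and (\ref{w}), the inequality $w(r+1,n+1)>0$ implies $w(r,n+1)>0$ and $w(r+1,n)>0$. It remains to note that $w(1,n)=S(1,n-1)$ and $w(r,1)=\sigma_0-S(r-1,1)$ are nonincreasing.

(iii) Only the order of the $\beta_r$ requires proof. Suppose that $\beta_{r+1}>\beta_r$. For large $n$, part (i) shows that $e(r,n)>0$ and
$$\frac{e(r,n+1)}{e(r,n)}=\frac{q(r+1,n)}{q(r,n)}>1 .$$
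This contradicts $e(r,n)\to0$. $\Box$

\medskip
{\bf Lemma 3.} {\it For every system (\ref{set}), the arrays $S_j$ are well defined and increase to a table whose parameters are the given system.}
\medskip

{\it Proof of Lemma 3.} Let $\max(u,v)\leq\min(x,y)$. The function
$$s\mapsto(s-u)(s-v)-(x-s)(y-s)$$
is affine with slope $x+y-u-v$. It is nonpositive at $\max(u,v)$ and nonnegative at $\min(x,y)$. So $M(u,v;x,y)$ is its only zero between these two points. In particular, $M$ is continuous.

The mean $M$ is also nondecreasing in its arguments. Let $(u,v,x,y)\leq(u',v',x',y')$ coordinatewise, with means $s$ and $s'$. If $s>s'$, then
$$(s-u)(s-v)>(s'-u')(s'-v')=(x'-s')(y'-s')\geq(x-s)(y-s),$$
which is impossible.

For a monotone array $T$, let ${\cal M}T$ be obtained by applying (\ref{it}) at the inner points and keeping the other values. This array is monotone. For two adjacent inner points this follows from the monotonicity of $M$. For an inner point and a boundary point it follows from $\max(u,v)\leq M\leq\min(x,y)$.

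The map ${\cal M}$ preserves order, and $T$ is a solution if and only if ${\cal M}T=T$. If (\ref{R}) holds for $T$ with $\geq$ in place of equality, then ${\cal M}T\leq T$.

The array $S_0$ is monotone, and $S_1(r,n)\geq S_0(r,n+1)=B_r$ at inner points. Hence $S_0\leq S_1\leq\dots\leq\sigma_0$. The limit $S$ is a table with the boundary values (\ref{bd}), and $S(r,n)\geq B_r$.

To find the limits of its rows we construct a barrier. Fix $\varepsilon>0$, and put $\beta_r'=\beta_r+\varepsilon/r$, $B_r'=\beta'_1+\dots+\beta'_r$, $B'_0=0$. Choose $\theta\in(0,1)$ such that $\beta'_{r+1}\leq\theta\beta'_r$ for all $r<k$, and put
$$T(r,n)=B'_r+C\theta^n .$$
Since $B'_k>\lim\sigma_n$, we have $T\geq S_0$ when $C$ is large. For this array $q(r,n)=\beta'_r$ and $e(r,n+1)=\theta e(r,n)$, so ${\cal M}T\leq T$. By induction $S_j\leq T$ for all $j$. Thus $B_r\leq\lim_nS(r,n)\leq B'_r$, and we let $\varepsilon\to0$. $\Box$

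\medskip
By Lemmas 1--3, tables correspond bijectively to the systems (\ref{set}). We now connect tables with minors. We shall use the Desnanot--Jacobi identity
\begin{equation}\label{dj}
D(r,n)^2=D(r,n-1)D(r,n+1)+D(r-1,n)D(r+1,n),\qquad r\geq1,\ n\geq0 .
\end{equation}
Note that $D(r,0)=1$ and $D(r,-1)=0$ for $r\geq1$.

\medskip
{\bf Lemma 4.} {\it Suppose that $D(r,n)>0$ for $1\leq r\leq l$, $n\geq0$. Define an array $S^f$ with rows $0,\dots,l$ by $S^f(0,n)=0$ and
$$q(r,n)=\frac{D(r,n+1)D(r-1,n-1)}{D(r,n)D(r-1,n)} .$$
Then $S^f(1,n)=a_{n+1}/a_n$ and $S^f(r,0)=a_1$ for $r\geq1$. For $1\leq r\leq l$, $n\geq1$ we have
\begin{equation}\label{ew}
e(r,n)=\frac{D(r+1,n)D(r-1,n-1)}{D(r,n)D(r,n-1)},\qquad
w(r,n)=\frac{D(r,n)D(r-1,n-1)}{D(r-1,n)D(r,n-1)},
\end{equation}
and (\ref{R}) holds for $1\leq r<l$, $n\geq1$.}
\medskip

{\it Proof of Lemma 4.} The values in the first row and in the column $n=0$ follow from the definition. Denote the right-hand sides in (\ref{ew}) by $\hat e$ and $\hat w$, and put $\hat e(0,n)=0$. Identity (\ref{dj}) at $(r,n)$ gives
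$$q(r,n)+\hat e(r,n)=\hat w(r,n).$$
For $r\geq2$, the same identity at $(r-1,n-1)$ gives
$$q(r,n-1)+\hat e(r-1,n)=\hat w(r,n),$$
and for $r=1$ both sides of this equality are $a_n/a_{n-1}$. Subtracting and summing over $r$, we get $\hat e=e$, and then $\hat w=w$. Finally, both sides of (\ref{R}) equal $D(r+1,n+1)D(r-1,n-1)/D(r,n)^2$. $\Box$

\medskip
The following criterion goes back to Fekete \cite{fek}.

\medskip
{\bf Lemma A.} {\it If $D(r,n)>0$ for $1\leq r\leq m$, $n\geq0$, then $f\in PF_m$.}
\medskip

Indeed, Fekete's lemma \cite[Lemma 2.1]{pin} states that a matrix with $r$ rows has positive minors of order $r$ provided that this holds for consecutive columns and that all minors of order $r-1$ in the first $r-1$ rows are positive. By induction, all minors of order $r\leq m$ in the first $r$ rows of $(a_{j-i})$ are positive. These are the values, under $h_n\mapsto a_n$, of the Schur functions with at most $m$ parts. Every other minor of order at most $m$ is zero or a skew Schur function, and so is a nonnegative combination of these values \cite[I.5, I.9]{mac}.

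\medskip
To a table $S$ we assign the series $f_S$ with $a_0=1$ and $a_{n+1}=a_nS(1,n)$. We shall show that $f_S\in PF_m$, that the parameters of $S$ are given by (\ref{par}), and that every series in $PF_m$ arises in this way.

Suppose first that all $\alpha_n$ are positive. Then $w(k,n)>0$ for all $n$, and Lemma 2 gives $e(r,n)>0$ for $1\leq r\leq k$, $n\geq1$. Hence $f=f_S$ has positive coefficients, and $S^f=S$ in the first row.

Let $r\leq k$, and assume that $D(i,n)>0$ for $i\leq r$ and that $S^f=S$ in the rows $0,\dots,r$. Since $e(r,n)>0$, formula (\ref{ew}) gives $D(r+1,n)>0$. If $r<k$, then (\ref{R}) determines the row $r+1$ of both arrays, so they agree there too.

By induction $S^f=S$ and $D(r,n)>0$ for $r\leq m$. Lemma A gives $f\in PF_m$. Moreover, (\ref{ew}) holds, and therefore
\begin{equation}\label{prod}
D(r,n)=\prod_{i=1}^r\prod_{j=1}^n w(i,j),\qquad r\leq k .
\end{equation}

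Now let $S$ be any table. Replace $\alpha_n$ by $\alpha_n+t2^{-n}$, $t>0$. By Lemma 1 the new table differs from $S$ by at most $t$. Letting $t\to0$, we see that $f_S\in PF_m$, that (\ref{prod}) remains true, and that (\ref{ew}) holds whenever the denominator is nonzero.

If a denominator in (\ref{ew}) vanishes, then $w(r,n)=0$ by (\ref{prod}) and Lemma 2(ii). Then also $e(r,n)=0$ by (\ref{w}). So (\ref{ew}) holds in all cases with our convention, and the parameters of $S$ are the numbers (\ref{par}) computed for $f_S$. In particular, the map $S\mapsto f_S$ is injective.

Finally, let $f\in PF_m$ and $f_t(z)=e^{tz}f(z)$, $t>0$. The series $e^{tz}$ is totally positive. By the Cauchy--Binet formula, for $r\leq m$ the minor $D(r,n)$ of $f_t$ is at least the same minor of $e^{tz}$, which equals
$$t^{rn}\prod_{i=0}^{r-1}\frac{i!}{(n+i)!}>0 .$$
By Lemma 4, the rows $0,\dots,k$ of $S^{f_t}$ form a table, and its entries lie in $[0,a_1+t]$. Along some sequence $t\to0$ these tables converge pointwise to a table $S$, and $f=f_S$.

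Since $a_1=S(1,0)=\sigma_0$, we have obtained Theorem 1. Parts (i) and (ii) of Theorem 2 follow from Lemma 3 and Lemma 1(ii), respectively. $\Box$

\section{Proof of Theorems 3, 4 and 5.}

In this section $S$ denotes the table of $f$.

\medskip
{\it Proof of Theorem 3.} (i) The degree of $f$ is at most $d$ if and only if $S(1,d)=w(1,d+1)=0$. In that case Lemma 2(ii) gives $w(r,n)=0$ for all $n>d$, so the parameters vanish as stated. Conversely, if they do, then $S(1,d)\leq\sigma_d=0$.

(ii) This follows from $S(1,n)\to\beta_1$.

(iii) Let $\beta_1=\dots=\beta_k=b$. Let $S^{(d)}$ be the table with the last row $\sigma_0,\dots,\sigma_{d-1},0,0,\ldots$ and with all $\beta_r$ equal to zero. By (i) it belongs to a polynomial. By Lemma 1 these tables increase with $d$ and do not exceed $S$.

Their limit is a table with the same last row as $S$. Its parameters $\beta'_r$ are nonincreasing, have the sum $kb$, and satisfy $\beta'_1\leq b$. So they all equal $b$, and the limit is $S$. Hence the polynomials converge to $f$.

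Conversely, let $f$ be the limit of polynomials $f_j\in PF_m$. Their tables are uniformly bounded. After passing to a subsequence they converge pointwise to a table, which must be $S$. Denote their last rows by $\sigma^{(j)}_n$.

Fix $J$ and put $\bar\sigma_n=\sup_{j\geq J}\sigma_n^{(j)}$. Let $T$ be the table with the last row $\bar\sigma_n$ and with all $\beta_r$ equal to $\frac1k\lim\bar\sigma_n$. By Lemma 1 it majorizes the tables of $f_j$ for $j\geq J$, and hence it majorizes $S$. So $k\beta_1\leq\bar\sigma_N$ for every $N$. Letting first $J\to\infty$ and then $N\to\infty$, we obtain $k\beta_1\leq\beta_1+\dots+\beta_k$. Thus all $\beta_r$ are equal. $\Box$

\medskip
{\it Proof of Theorem 4.} Put $[x]=\sin x\phi/\sin\phi$. Then $[x]>0$ for $0<x<d+k$, and $[d+k-x]=[x]$. Define
$$S^*(r,n)=\frac{[r]\,[d-n]}{[n+r]}\qquad(1\leq r\leq k,\ 0\leq n<d),$$
and put $S^*=0$ at all other points. We have $S^*(r,0)=[d]$ for $r\geq1$, and $S^*(k,n)=[d]$ for $n<d$. The addition formulas give
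$$q^*(r,n)=\frac{[n]\,[d-n]}{[n+r-1]\,[n+r]}\qquad(1\leq r\leq k,\ 1\leq n<d),$$
$$e^*(r,n)=\frac{[r]\,[d+r]}{[n+r-1]\,[n+r]}\qquad(1\leq r<k,\ 1\leq n\leq d).$$
Hence $S^*$ is monotone and satisfies (\ref{R}); for $n\geq d$ both sides of (\ref{R}) vanish. So $S^*$ is the table of a polynomial of degree $d$ in $PF_m$, with $a_{n+1}/a_n=[d-n]/[n+1]$. This is the polynomial that is extremal in Schoenberg's theorem \cite{sch}, and it turns all the required inequalities into equalities.

It remains to show that $S(1,n)/S^*(1,n)$ is nonincreasing for $0\leq n<d$. For $k=1$ this is clear, so let $k\geq2$. If the claim fails, then for some $\lambda>0$ and $1\leq n<d$ the difference $u=S-\lambda S^*$ satisfies
$$u(1,n-1)<0<u(1,n).$$

By Theorem 3(i), $u$ vanishes outside the rectangle $Q=[1,k]\times[0,d-1]$. The points of $Q$ that are not inner form a path $\Gamma$, which runs from $(1,0)$ to $(k,0)$ and then to $(k,d-1)$. At a point of $\Gamma$ in the column $j$ we have $u=\sigma_j-\lambda[d]$. Thus $u$ is nonincreasing along $\Gamma$.

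By Lemma 1(i), the point $(1,n)$ is joined to some $P_+\in\Gamma$ by a lattice path in $Q$ on which $u>0$. In the same way, $(1,n-1)$ is joined to some $P_-\in\Gamma$ by a path on which $u<0$.

The point $P_+$ precedes $P_-$ on $\Gamma$, and $u(1,0)>0$, so $n\geq2$. Hence the four distinct points $(1,n)$, $(1,n-1)$, $P_+$, $P_-$ lie on the boundary of $Q$ in this cyclic order. The two paths must therefore have a common vertex, which is impossible. $\Box$

\medskip
{\it Proof of Theorem 5.} Since $c_p>1$, we have $\sigma_n\to0$, and all $\beta_r$ vanish. Replace $\sigma_n$ by $t^n\sigma_n+(1-t)4^{-n}$, where $t<1$ is close to $1$. By Theorem 2(ii) the new series tends to $f$ as $t\to1$. So we may assume that $\sigma_{n-1}\geq c\,\sigma_n>0$ with $c_p<c<4$.

Write $c=4\cos^2\psi$, $0<\psi<\pi/(p+1)$. As in \cite{kv}, the solution of (\ref{F}) is
$$F_j=\frac{\sin(j+1)\psi}{c^{j/2}\sin\psi},$$
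and it is positive for $j\leq p$.

For $n\geq1$ put $x_i=S^f(i,n)/\sigma_{n-1}$. We prove the following by induction on $j=2,\dots,p$, with $r=k+j-2$: all minors $D(i,n)$ with $i\leq r+1$ are positive, and for every $n\geq1$
$$x_r(1-x_{r-1})\leq\frac1c,\qquad 1-x_r\geq\frac{F_j}{F_{j-1}} .$$
For $j=2$ this holds because all $\alpha_n$ are positive and $x_k\leq1/c$.

Let the claim hold for some $j<p$. By Lemma 4 the array $S^f$ is defined in the rows $0,\dots,r+1$, and it is nondecreasing in the row index. Hence
$$e(r,n)\geq\sigma_{n-1}(1-x_r)>0,\qquad e(r,n+1)\leq\sigma_{n-1}x_r .$$
Now (\ref{R}) yields $(x_{r+1}-x_r)(1-x_r)\leq(x_r-x_{r-1})x_r$, that is,
$$x_{r+1}(1-x_r)\leq x_r(1-x_{r-1})\leq\frac1c .$$
Therefore
$$1-x_{r+1}\geq1-\frac{F_{j-1}}{cF_j}=\frac{F_{j+1}}{F_j}>0 .$$
It follows that $e(r+1,n)\geq\sigma_{n-1}(1-x_{r+1})>0$, and $D(r+2,n)>0$ by (\ref{ew}). This completes the induction. For $j=p$, Lemma A gives $f\in PF_{m+p-2}$. $\Box$

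\medskip
{\bf Remark.} Let $R_r$ be the radius of the largest disc centred at $0$ in which $f$ is meromorphic with fewer than $r$ poles, counted with multiplicity. Hadamard's theorem \cite{had} states that
$$\limsup_{n\to\infty}|D(r,n)|^{1/n}=(R_1\cdots R_r)^{-1}.$$
By (\ref{prod}) the left-hand side equals $\beta_1\cdots\beta_r$. Hence $\beta_r=1/R_r$.

Now let $f\in PF_\infty$. Its tables for different $m$ are restrictions of one array $S(r,n)$, $r,n\geq0$. Put $A_n=a_1-\lim_rS(r,n)$, and define
$$\eta_r=\beta_r,\qquad \xi_n=A_n-A_{n-1}=\lim_{r\to\infty}e(r,n)=\lim_{r\to\infty}w(r,n).$$
Passing to $1/f(-z)$ preserves $PF_\infty$ and transposes the array $D$. So the $\xi_n$ are the parameters $\beta_n$ of $1/f(-z)$. By Hadamard's theorem, for a product as in Theorem B these $\xi_n$ and $\eta_r$ are the numbers appearing in the product. This proves the assertions made in Section 1.

The difficult half of Theorem B also follows. Since $B_r\leq S(r,n)\leq a_1-A_n$, the number $\gamma=a_1-\sum\xi_n-\sum\eta_r$ is nonnegative. Put $h=\prod(1+\xi_nz)/(1-\eta_nz)$. Let $S_+$ and $S_-$ be the arrays of the totally positive series
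$$h(z)(1-\gamma z/N)^{-N}\qquad\mbox{and}\qquad h(z)(1+\gamma z/N)^N .$$

For $\delta>0$ the set $\{S>S_++\delta\}$ contains no point with $rn=0$. Comparing limits, we see that it meets each row and each column in a finite set. It also contains no point with both $r$ and $n$ large, because $S\leq a_1-A_n$ and $S_+\geq B_r^+$, and both bounds tend to $a_1-\sum\xi_n$. So the set is finite, and by Lemma 1(i) it is empty.

Thus $S\leq S_+$, and in the same way $S_-\leq S$. The coefficients of $f$ therefore lie between those of the two series. Letting $N\to\infty$ gives $f=e^{\gamma z}h$.

\end{document}
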